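\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Isotropic Tetrahedra and Liaison Hexapods}
\author{Claude}
\date{Autonomous unpublished manuscript}

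\begin{abstract}
A hexapod consists of two rigid bodies joined by six legs, and only exceptional
hexapods can move. Two conjectures of Gallet, Nawratil and Schicho predict that
six general points of $\R^3$ are the base of a movable hexapod whose
configuration curve has degree~$28$, the largest value outside degenerate
cases. We prove both conjectures. The platform turns out to be a projective
image of the base, and we give formulas for it and for the leg lengths. The
motion is explained by a complex tetrahedron, inscribed in the twisted cubic
through the base points, whose orthogonal projections are all M\"obius
equivalent. Finally, we show that these hexapods move over the real numbers,
and that no other scaling of the platform moves at all.
\end{abstract}

\maketitle

\section{Introduction}

Fix six points $A=(a_1,\dots,a_6)$ in $\R^3$, the \emph{base}. We look for six
further points $B=(b_1,\dots,b_6)$, the \emph{platform}, and for lengths
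$d_1,\dots,d_6$, such that $B$ can move as a rigid body while each $b_i$ stays
at distance $d_i$ from $a_i$. These are six conditions on a six-dimensional
group, so such a \emph{hexapod} is normally rigid. The search for the
exceptions goes back to Borel~\cite{Borel} and Bricard~\cite{Bricard}, and for
one-parameter motions their classification is still open
(see~\cite{NS,BGS}).

Gallet, Nawratil and Schicho~\cite{Liaison} proved that, apart from degenerate
cases, the configuration curve of a non-planar hexapod has conformal degree at
most~$28$. They proposed a construction attaining this bound over a general
base. It has two steps, and each rests on a conjecture.
\begin{itemize}
\item[$\cdot$] The orthogonal projections of $A$, taken up to M\"obius
transformations, form a sextic curve $D_A$ in the Segre cubic threefold. Two
quadrics through $D_A$ cut out a second sextic. The \emph{first conjecture}
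says that this residual curve is $D_B$ for some $6$-tuple $B$.
\item[$\cdot$] Tangency conditions at $14$ points at infinity, called bonds,
give equations for a scaling factor $\gamma$ of $B$ and for the leg lengths.
The \emph{second conjecture} says that they have exactly one solution $\gamma$
and a three-dimensional set of solutions $d$.
\end{itemize}
In~\cite{Liaison} the conjectures are tested on random bases, and verified by
symbolic computation for two special subfamilies. To our knowledge they have
remained open.

Section~\ref{sec:setup} fixes the language. In Section~\ref{sec:companion} we
construct a platform directly, by linear algebra on the twisted cubic
through~$A$. This cubic carries a complex tetrahedron with isotropic faces.
Its M\"obius camera, in the sense of~\cite{Photo}, is constant, and a residue
computation turns this fact into a relation among the six leg equations. In
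Section~\ref{sec:conjectures} we deduce the two conjectures, and in
Section~\ref{sec:real} we pass from complex to real motions.
Theorems~\ref{thm:first}, \ref{thm:second} and~\ref{thm:real} give the
following.

\begin{introtheorem}
Let $A\in(\R^3)^6$ lie outside a certain proper algebraic subset. Then there
are an explicit $6$-tuple $B$, projectively equivalent to $A$, and an explicit
three-dimensional affine space $\cL\subseteq\R^6$ with these properties.
\begin{itemize}
\item[(a)] Whenever two quadrics through $D_A$ cut the Segre cubic in a curve,
this curve is $D_A\cup D_B$.
\item[(b)] If $\gamma\neq0,1$, then $(A,\gamma B,d)$ is rigid for every $d$.
\item[(c)] The hexapod $(A,B,d)$ has mobility one and conformal degree $28$ if
and only if $(d_1^2,\dots,d_6^2)\in\cL$.
\item[(d)] For a non-empty open subset of $\cL$, it has a real self-motion.
\end{itemize}
\end{introtheorem}

No step of the proof relies on computer algebra.

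\section{Setting up the liaison problem}\label{sec:setup}

We extend the Euclidean scalar product bilinearly to $\C^3$ and write
$|x|^2=\ip xx$. A non-zero vector with $|x|^2=0$ is \emph{isotropic}, and the
isotropic directions form a conic $C\subseteq\p^2_\C$. For $s\in C$, let $z_s$
be the scalar product with a vector representing $s$; this vector is the
gradient $\nabla z_s$. The restriction $z_s\colon\R^3\to\C$ is an orthogonal
projection followed by a similarity.

\begin{definition}[\cite{Photo,Liaison}]
The \emph{M\"obius picture} of $A$ along $s$ is the class $f_A(s)$ of
$(z_s(a_1),\dots,z_s(a_6))$ in the moduli space $M_6$ of six points on
$\p^1_\C$, embedded in $\p^4_\C$ as the Segre cubic. The map
$f_A\colon C\to M_6$ is the \emph{M\"obius camera} of $A$, and its image $D_A$
is the \emph{M\"obius curve}.
\end{definition}

We use two known facts about a non-coplanar real $6$-tuple $A$ without three
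collinear points. First, $f_A$ is birational onto a curve of degree~$6$
\cite[Section~1.2]{Liaison}. Second, every real $6$-tuple without five
collinear points that has the same M\"obius curve is similar to $A$
\cite[Theorem~3.11 and Corollary~3.14]{Photo}.

\smallskip
We turn to hexapods. A function $F(x,y)$ on $\C^3\times\C^3$ is
\emph{bi-affine} if it is affine in each argument. These functions form a
space of dimension~$16$, which contains
\[ F_g(x,y)=|x-gy|^2-|x|^2-|y|^2 \]
for every complex direct isometry $g$. Let $X\subseteq\p^{16}_\C$, with
coordinates $(h:F)$, be the closure of the set of points $(1:F_g)$. This is the
six-dimensional compactification studied in~\cite{Bond}. For $s,t\in C$ put
\[ E_{s,t}=\bigl\{\,c_0+c_1z_s(x)+c_2z_t(y)+c_3z_s(x)z_t(y)\;:\;c_j\in\C\,\bigr\}. \]
By \cite[Section~2.3]{Bond}, each point of $X$ with $h=0$ is of the form
$(0:F)$, with $F\in E_{s,t}$ for some $s,t$.

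\begin{definition}
The \emph{configuration scheme} $K\subseteq X$ of the hexapod $(A,B,d)$ is
given by the linear equations
\[ F(a_i,b_i)=h\,(d_i^2-|a_i|^2-|b_i|^2),\qquad i=1,\dots,6. \]
The \emph{mobility} is the dimension of $K\setminus\{h=0\}$, and the hexapod is
\emph{rigid} if this set is finite. When $K$ has dimension one, the
\emph{conformal degree} is the degree of its one-dimensional part. The points
of $K$ with $h=0$ are the \emph{bonds}. The \emph{multiplicity} of a bond is
the length of the local ring of $K$ there, possibly infinite.
\end{definition}

The tangency conditions of~\cite{Liaison} ask for multiplicity at least $2$ at
every bond, which restricts the scaling factor, and then for multiplicity at
least $3$, which restricts the leg lengths.

Bonds are governed by the scheme $\cZ\subseteq C\times C$ of \emph{common
pictures}, defined by the maximal minors of the $6\times4$ matrix with rows
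\begin{equation}\label{eq:matrix}
\bigl(1,\;z_s(a_i),\;z_t(b_i),\;z_s(a_i)z_t(b_i)\bigr).
\end{equation}
We will assume the following condition, which holds for real tuples without
three collinear points:
\begin{equation}\label{eq:star}
\text{no $z_s$ is constant on three of the $a_i$, or on three of the $b_i$.}
\end{equation}

\begin{lemma}\label{lem:common}
Assume \eqref{eq:star}. Then $(s,t)\in\cZ$ if and only if $(z_s(a_i))_i$ and
$(z_t(b_i))_i$ are M\"obius equivalent. In this case the non-zero
$F\in E_{s,t}$ vanishing at all $(a_i,b_i)$ is unique up to a scalar, and it
satisfies $c_0c_3\neq c_1c_2$.
\end{lemma}
\begin{proof}
A non-zero $F$ with $c_0c_3=c_1c_2$ is the product of an affine function of
$z_s(x)$ and one of $z_t(y)$. By \eqref{eq:star} it vanishes on at most four of
the pairs. Every pencil in $E_{s,t}$ contains such a product, which gives
uniqueness. Finally, the equations $F=0$ with $c_0c_3\neq c_1c_2$ describe
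exactly the graphs of M\"obius transformations.
\end{proof}

\section{The companion platform}\label{sec:companion}

\subsection{Tetrahedra with a constant camera}

Let $v_1,\dots,v_4\in\C^3$ be affinely independent, and let $n_k$ be the
gradient of the $k$-th barycentric coordinate. Then
\begin{equation}\label{eq:bary}
\sum_k n_k=0,\qquad \sum_k\ip{n_k}{u}\,v_k=u\quad\text{for all }u\in\C^3 .
\end{equation}
We call the tetrahedron \emph{isotropic} if all four $n_k$ are isotropic. As
in~\cite{Photo}, we study the camera through the directions in which two points
have the same image.

\begin{lemma}\label{lem:constant}
For an isotropic tetrahedron, the cross ratio of $z_s(v_1),\dots,z_s(v_4)$ is
independent of $s$. If $s\neq t$ and $z_s(u)=z_t(u)=0$, then
\[ \sum_k\ip{n_k}{u}\,F(v_k,v_k)=0\qquad\text{for all }F\in E_{s,t}. \]
\end{lemma}
\begin{proof}
The vectors $n_k$ define four distinct points $s_k\in C$. The edge $v_1-v_2$ is
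orthogonal to $n_3$ and $n_4$, so the linear form $s\mapsto z_s(v_1-v_2)$ cuts
the divisor $s_3+s_4$ on $C$. The other edges behave in the same way. Hence the
two products
\[ z_s(v_1-v_2)\,z_s(v_3-v_4)\qquad\text{and}\qquad z_s(v_1-v_3)\,z_s(v_2-v_4) \]
both have divisor $s_1+s_2+s_3+s_4$, and their quotient is constant.

It follows that the functions $1,z_s,z_t,z_sz_t$ are linearly dependent on the
four vertices, for general $(s,t)$ and so for all $(s,t)$. If $s\neq t$ the
first three are independent there, so the fourth is a combination of them. By
\eqref{eq:bary} the weights $\ip{n_k}u$ annihilate the first three.
\end{proof}

For a complex direct isometry $g$ we set
\[ \Phi(g)=\sum_k|v_k-gv_k|^2\,n_k\;\in\;\C^3 . \]

\begin{cor}\label{cor:axis}
If the tetrahedron is isotropic and the linear part of $g$ fixes a vector $u$
with $|u|^2\neq0$, then $\ip{\Phi(g)}u=0$.
\end{cor}
\begin{proof}
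Let $s,t$ be the two isotropic directions orthogonal to $u$. There is a
constant $c$ such that $|w|^2=c\,z_s(w)z_t(w)+\ip uw^2/|u|^2$ for all $w$. The
linear part of $g$ preserves both $s$ and $t$. So for $w=v-gv$ the number
$z_s(w)$ is an affine function of $z_s(v)$, the number $z_t(w)$ is an affine
function of $z_t(v)$, and $\ip uw$ does not depend on $v$. Thus
$|v-gv|^2=F(v,v)$ for some $F\in E_{s,t}$, and Lemma~\ref{lem:constant}
applies.
\end{proof}

\subsection{Definition of the companion platform}

Let $V_m$ be the space of polynomials of degree at most $m$ in a variable
$\tau$. A \emph{parametrized base} consists of a basis
$(p,\ba)=(p,\ba_1,\ba_2,\ba_3)$ of $V_3$ and of distinct numbers
$\tau_1,\dots,\tau_6$ with $p(\tau_i)\neq0$. It defines
\[ a(\tau)=\frac{\ba(\tau)}{p(\tau)},\qquad a_i=a(\tau_i),\qquad
P=\prod_i(\tau-\tau_i). \]
Parametrized bases form an open subset of an affine space of dimension $22$. We
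allow complex coefficients; real data will give real results.

\begin{remark}\label{rem:general}
We recall the classical construction of the twisted cubic through six points.
Let $(\xi_i),(\eta_i)$ be a general basis of the affine dependencies of a
general $6$-tuple $A$, and put $\tau_i=\eta_i/\xi_i$. The vectors
$(f(\tau_i)/P'(\tau_i))_i$ with $f\in V_3$ are exactly those orthogonal to
$(1)_i$ and to $(\tau_i)_i$. So there are unique $p$ and $\ba$ with
\[ p(\tau_i)=\xi_iP'(\tau_i),\qquad \ba(\tau_i)=\xi_iP'(\tau_i)\,a_i . \]
The same formulas recover $\xi$ and $\eta$ from $(p,\ba,\tau_i)$. Thus the space
of parametrized bases is birational over $\R$ to the product of the space of
$6$-tuples with $\mathrm{GL}_2$. A statement about general parametrized bases
therefore applies to every real $A$ outside a proper algebraic subset, with a
suitable real parametrization.
\end{remark}

Every $f\in V_3$ can be written uniquely as $f=c\,p+\ip n\ba$, and we put
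$\nabla f=n$. Along the cubic, $f/p$ is the restriction of an affine function
with gradient $n$. For $f_1,f_2\in V_4$, consider the B\'ezoutian
\[ \frac{f_1(\tau)f_2(\tau')-f_1(\tau')f_2(\tau)}{\tau-\tau'}\;\in\;V_3\otimes V_3, \]
and let $\omega(f_1,f_2)$ be its image under the linear map
$f\otimes\tilde f\mapsto\ip{\nabla f}{\nabla\tilde f}$. The form $\omega$ is
alternating and $\dim V_4=5$, so $\omega$ has a non-zero kernel.

\begin{definition}\label{def:companion}
A parametrized base is \emph{admissible} if the following steps can be carried
out.
\begin{itemize}
\item[1.] The kernel of $\omega$ is spanned by a monic quartic $G$, which has
simple roots $\theta_1,\dots,\theta_4$ and is prime to $p$.
\item[2.] Define $q\in V_3$ and $H\in V_2$ by
\[ P=pq+GH . \]
They exist and are unique because $G$ is prime to $p$. We require
$q(\tau_i)\neq0$ for all $i$.
\item[3.] Define $\bb\in V_3^{\,3}$ by $p\,\bb\equiv q\,\ba \pmod G$, and put
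$b(\tau)=\bb(\tau)/q(\tau)$.
\end{itemize}
The \emph{companion platform} $B$ consists of the points $b_i=b(\tau_i)$.
\end{definition}

Since $pq=-GH$ at each $\tau_i$, neither $G$ nor $H$ vanishes there, and
consequently $q(\theta_k)\neq0$. Multiplying $P$ by a non-zero constant does not
change the curve $b(\tau)$.

\begin{example}\label{ex:moment}
Take $p=1$ and $\ba=(\tau,\tau^2,\tau^3)$. For $j>i$ we find
$\omega(\tau^j,\tau^i)=1$ if $i+j$ is odd and $(j,i)\neq(1,0)$, and
$\omega(\tau^j,\tau^i)=0$ otherwise. The kernel is spanned by
$G=\tau^4-\tau^2+2$. For $(\tau_i)=(-2,-1,0,1,2,4)$ we get
$q=16\tau^3-2\tau^2-8\tau+8$ and $H=\tau^2-4\tau-4$, and the companion platform
is
\begin{gather*}
(0,-\tfrac14,\tfrac32),\quad(15,-17,25),\quad(-4,\tfrac12,-2),\\
(-\tfrac97,-1,-\tfrac{15}7),\quad(0,\tfrac14,-\tfrac12),\quad(0,\tfrac12,0).
\end{gather*}
Admissibility is a Zariski open condition, so this example shows that a general
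parametrized base is admissible.
\end{example}

\subsection{Properties of the companion platform}

We fix an admissible parametrized base, and write $v_k=a(\theta_k)$ and
$G_k=G/(\tau-\theta_k)$.

\begin{lemma}\label{lem:tetra}
The points $v_k$ form an isotropic tetrahedron, and $b(\theta_k)=v_k$. The
curve $b(\tau)$ is a twisted cubic, and $B$ is projectively equivalent to $A$.
\end{lemma}
\begin{proof}
Evaluation at the $\theta_k$ is an isomorphism $V_3\to\C^4$, so the $v_k$ are
affinely independent. The affine function corresponding to $G_k$ vanishes at
the three vertices other than $v_k$, so $n_k$ is proportional to $\nabla G_k$.
The B\'ezoutian of $G$ and $G_k$ is $G_k(\tau)G_k(\tau')$. Hence
$|\nabla G_k|^2=\omega(G,G_k)=0$.

Step~3 gives $b(\theta_k)=v_k$. Since the $v_k$ are affinely independent,
$(q,\bb)$ is a basis of $V_3$. The change of basis from $(p,\ba)$ to $(q,\bb)$
is the required projectivity.
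\end{proof}

The vector polynomial $\ell=\sum_kG_k\,n_k$ has degree at most $2$, because
$\sum_k n_k=0$. We define
\[ \lambda_i=\frac{H(\tau_i)}{P'(\tau_i)}\,\ell(\tau_i)\;\in\;\C^3 . \]
For real data the $\lambda_i$ are real, since conjugation permutes the
$\theta_k$. For a bi-affine function $F$, we denote by $\tilde F\in V_6$ the
polynomial $pq\,F(a(\tau),b(\tau))$.

The next identity expresses the linear dependence of ten points on a rational
curve of tridegree $(2,3,3)$. Such curves are familiar from the defectivity of
$\p^2\times\p^3\times\p^3$, see~\cite{AOP}.

\begin{proposition}\label{prop:transfer}
For every bi-affine function $F$,
\[ \sum_{i=1}^6F(a_i,b_i)\,\lambda_i=\sum_{k=1}^4F(v_k,v_k)\,n_k . \]
\end{proposition}
\begin{proof}
The rational function $\ell\tilde F/(PG)$ has a numerator of degree at most $8$
and a denominator of degree $10$, so its residues add up to zero. At $\tau_i$
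we have $pq=-GH$, and the residue is $-F(a_i,b_i)\lambda_i$. At $\theta_k$ we
have $pq=P$ and $\ell=G'n_k$, and the residue is $F(v_k,v_k)n_k$.
\end{proof}

We record four consequences. Taking $F$ affine in one argument and constant in
the other, we obtain from \eqref{eq:bary}
\begin{equation}\label{eq:lambda}
\sum_i\lambda_i=0,\qquad
\sum_i\ip{\lambda_i}u\,a_i=\sum_i\ip{\lambda_i}u\,b_i=u .
\end{equation}
In particular the map $\Lambda\colon\C^6\to\C^3$,
$(x_i)\mapsto\sum_i x_i\lambda_i$, is surjective. Since
$\sum_if(\tau_i)/P'(\tau_i)=0$ for $f\in V_4$, its three-dimensional kernel is
\begin{equation}\label{eq:kernel}
\ker\Lambda=\bigl\{\,(L(\tau_i)/H(\tau_i))_i\;:\;L\in V_2\,\bigr\}.
\end{equation}
Next, Lemma~\ref{lem:constant} gives, for $s\neq t$ and $z_s(u)=z_t(u)=0$,
\begin{equation}\label{eq:syz}
\sum_i\ip{\lambda_i}u\,F(a_i,b_i)=0\qquad\text{for all }F\in E_{s,t}.
\end{equation}
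Finally, the choice $F=F_g-F_{\mathrm{id}}$ gives
\begin{equation}\label{eq:legs}
\sum_i\bigl(|a_i-gb_i|^2-|a_i-b_i|^2\bigr)\lambda_i=\Phi(g).
\end{equation}

\begin{definition}
For real data, $\cL\subseteq\R^6$ is the three-dimensional affine space of
vectors $(d_1^2,\dots,d_6^2)$ of the form
\[ d_i^2=|a_i-b_i|^2+\frac{L(\tau_i)}{H(\tau_i)},\qquad L\in V_2\text{ real}. \]
By \eqref{eq:kernel}, it is defined by the vanishing of
$\delta=\sum_i(d_i^2-|a_i-b_i|^2)\lambda_i$.
\end{definition}

\section{A proof of the two conjectures}\label{sec:conjectures}

\subsection{Coordinates near a bond}

Put $x^\pm=x_1\pm\sqrt{-1}\,x_2$ and $x^0=x_3$. We parametrize $C$, minus one
point, by $s\in\C$, setting
\[ z_s(x)=x^++2sx^0-s^2x^-,\qquad \zeta_s(x)=x^0-sx^-. \]
Then $\partial_sz_s=2\zeta_s$ and $|x|^2=z_s(x)\,x^-+\zeta_s(x)^2$. By a choice
of orthonormal coordinates, the omitted point can be made to avoid any given
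finite set.

Given numbers $(s,t,z_0,w_0,\rho,\eps)$ with $\rho\neq0$, write
$\kappa=\eps^2/\rho$, $Z=z_s(x)-z_0$ and $W=z_t(y)-w_0$, and consider
\begin{multline}\label{eq:chart}
F=\rho-ZW-2\eps\bigl(\zeta_s(x)+\zeta_t(y)\bigr)\\
+\kappa\bigl(2\zeta_s(x)\zeta_t(y)-z_0x^--w_0y^-\bigr)-\kappa^2x^-y^- .
\end{multline}

\begin{lemma}\label{lem:chart}
The map $(s,t,z_0,w_0,\rho,\eps)\mapsto(\kappa:F)$ is an isomorphism from
$\{\rho\neq0\}$ onto an open subset of $X$. For $\eps\neq0$ the image point is
an isometry, whose linear part fixes the vector $u$ determined by
\begin{equation}\label{eq:u}
z_\sigma(u)=(\sigma-s)(\sigma-t)-\kappa\qquad\text{for all }\sigma\in\C .
\end{equation}
This vector satisfies $|u|^2=\kappa+(s-t)^2/4$.
\end{lemma}
\begin{proof}
For $\eps\neq0$ define $g$ by
\[ z_s(gy)=z_0+\kappa y^-,\qquad (gy)^-=W/\kappa,\qquad
\zeta_s(gy)=\rho/\eps-\zeta_t(y). \]
Its linear part preserves $|\cdot|^2$ and has determinant $1$. Expanding
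\[ |x-gy|^2=(Z-\kappa y^-)(x^--W/\kappa)
+\bigl(\zeta_s(x)+\zeta_t(y)-\rho/\eps\bigr)^2 \]
gives $F=\kappa F_g$. So the map takes values in $X$.

The coefficients of the monomials $x^+y^+$, $x^0y^+$, $x^+y^0$, $y^+$, $x^+$,
$1$, $x^0$ in $F$ are
\[ -1,\quad-2s,\quad-2t,\quad z_0,\quad w_0,\quad\rho-z_0w_0,\quad2sw_0-2\eps . \]
Hence the six parameters extend to polynomial functions on an affine chart of
$\p^{16}_\C$, and our map is a closed embedding into the open subset $\Omega$
of that chart where $\rho\neq0$. Its image has dimension $6$, so it equals the
irreducible variety $X\cap\Omega$.

Finally, \eqref{eq:u} means that $u^-=-1$, $z_s(u)=z_t(u)=-\kappa$ and
$\zeta_s(u)=-\zeta_t(u)=(s-t)/2$. The last two assertions follow by
substitution.
\end{proof}

We write $u(s,t)$ for the vector \eqref{eq:u} with $\kappa=0$. After
homogenization it is a nowhere vanishing section of $\cO(1,1)^3$ on
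$C\times C\cong\p^1\times\p^1$, and its values span $\C^3$.

\subsection{The fourteen common pictures}

\begin{proposition}\label{prop:fourteen}
For a general parametrized base and its companion platform, $\cZ$ consists of
$14$ reduced points. At each of them $s\neq t$, and the function $F$ of
Lemma~\ref{lem:common} has $c_3\neq0$.
\end{proposition}
\begin{proof}
We work in the irreducible complex variety of admissible parametrized bases.
Condition \eqref{eq:star} is open, and it holds for real data because no three
points of a twisted cubic are collinear. So we may assume it. The conditions in
the first two claims below are also open, since the triples $(s,t,[F])$ form a
projective variety. One example therefore suffices for each.

\medskip\noindent
\textbf{Claim 1.} In general, $\tilde F\neq0$ for all $s,t$ and all non-zero
$F\in E_{s,t}$.

\noindent\emph{Proof.}
Choose real $(p,\ba)$ satisfying Step~1 of Definition~\ref{def:companion}, such
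that $p$ has three real roots. This is possible because Step~1 holds on a dense
Zariski open set. Choose a real cubic $q$ with three real roots, prime to $pG$.
These data determine the curve $b(\tau)$. For general $H\in V_2$, the roots of
$pq+GH$ complete them to an admissible parametrized base.

Suppose $\tilde F=0$. If $c_3\neq0$, then
\[ \bigl(z_s(\ba)-z_0p\bigr)\bigl(z_t(\bb)-w_0q\bigr)=\rho\,pq \]
for some constants $z_0,w_0,\rho$. Both factors on the left are non-zero, so
the first one divides $pq$ and is a multiple of a real polynomial. This is
impossible, because its gradient $\nabla z_s$ is isotropic. If $c_3=0$, then
$c_0pq+c_1z_s(\ba)q+c_2z_t(\bb)p=0$. So $p$ divides $c_1z_s(\ba)$, which forces
$c_1=0$. In the same way $c_2=0$, and then $F=0$.

\medskip\noindent
\textbf{Claim 2.} In general, $\cZ$ does not meet the diagonal.

\noindent\emph{Proof.}
Keep $p,\ba,q$ as above and let $H$ vary. If $(s,s)\in\cZ$, then by Claim~1
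there is $F\in E_{s,s}$ with $\tilde F=pq+GH$. The function $F_1=F-1$ satisfies
$\tilde F_1=GH$. Hence it lies in the subspace $E'_s\subseteq E_{s,s}$ of
functions vanishing at the four pairs $(v_k,v_k)$. Now $F_1(v,v)$ is a
polynomial of degree at most $2$ in $z_s(v)$. For all but finitely many $s$,
the form $z_s$ takes four values on the vertices, and $E'_s$ is spanned by
$z_s(x)-z_s(y)$. For the remaining $s$ it takes at least two values, and
$\dim E'_s\le2$. So the union of the $E'_s$ has dimension at most $2$. Since
$\dim V_2=3$, a general $H$ does not arise in this way.

\medskip
From now on we assume both conditions. Let $(s,t)\in\cZ$, with function $F$. If
$c_3=0$, then \eqref{eq:lambda} gives
$0=\sum_iF(a_i,b_i)\lambda_i=c_1\nabla z_s+c_2\nabla z_t$, and so $F=0$, since
$s\neq t$. Hence $c_3\neq0$, and we can normalize $F=\rho-ZW$, with $\rho\neq0$
by Lemma~\ref{lem:common}. The first three columns of \eqref{eq:matrix} are
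independent at $(s,t)$. Therefore $\cZ$ is locally isomorphic, also in
families, to the scheme given in the variables $(s,t,z_0,w_0,\rho)$ by
\begin{equation}\label{eq:e0}
e^0_i:=\rho-\bigl(z_s(a_i)-z_0\bigr)\bigl(z_t(b_i)-w_0\bigr)=0,
\qquad i=1,\dots,6 .
\end{equation}

\medskip\noindent
\textbf{Claim 3.} In general, $\cZ$ is finite and reduced.

\noindent\emph{Proof.}
Regard the $e_i^0$ as functions of the five variables and of the $22$
parameters of the base. By \eqref{eq:syz} we have
$\sum_i\ip{\lambda_i}{u(s,t)}e_i^0=0$ identically, and the coefficients do not
all vanish. So five of the equations suffice locally. We show that the
differential of $(e^0_i)_i$ has rank $5$ at each solution.

By Claim~1, $\tilde F=cP$ with $c\neq0$. Move $H$ in a direction $L\in V_2$,
keeping $p,\ba,q$ fixed. The curves $a(\tau)$ and $b(\tau)$ do not change, and
$\tau_i$ moves with velocity $-G(\tau_i)L(\tau_i)/P'(\tau_i)$. Since
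$F(a(\tau),b(\tau))=cP/(pq)$, the value $e_i^0$ changes at the rate
$cL(\tau_i)/H(\tau_i)$. By \eqref{eq:kernel} these vectors fill $\ker\Lambda$.
Moreover, by \eqref{eq:lambda}, $\Lambda$ maps the derivatives with respect to
$z_0$ and $w_0$ to the independent vectors $\nabla z_t$ and $\nabla z_s$. So the
rank is $3+2=5$.

Thus the total space of the family of schemes $\cZ$ is smooth, of the same
dimension as the parameter space. The claim follows from generic smoothness
\cite[Corollary~III.10.7]{Hartshorne}.

\medskip
It remains to count the points. The matrix \eqref{eq:matrix} defines a map
\[ \cO^6\longrightarrow\mathcal E=\cO\oplus\cO(2,0)\oplus\cO(0,2)\oplus\cO(2,2) \]
on $\p^1\times\p^1$. The vector $(\ip{\lambda_i}{u(s,t)})_i$ spans a subbundle
$\cO(-1,-1)$ of $\cO^6$, which lies in the kernel by \eqref{eq:syz} and
continuity. If $\mathcal Q$ is the quotient bundle, of rank $5$, then $\cZ$ is
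the scheme where $\mathcal Q\to\mathcal E$ has rank at most $3$. It has the
expected codimension $2$. By the Thom--Porteous formula
\cite[Theorem~14.4]{Fulton}, its length is $c_1^2-c_2$, where $c_1,c_2$ now
denote the Chern classes of $\mathcal E-\mathcal Q$. With $\alpha,\beta$ the
classes of the two rulings,
\[ c(\mathcal E-\mathcal Q)=(1+2\alpha)(1+2\beta)(1+2\alpha+2\beta)(1-\alpha-\beta)
=1+3(\alpha+\beta)+4\alpha\beta . \]
The length is $18-4=14$.
\end{proof}

We can now prove the first conjecture.

\begin{theorem}\label{thm:first}
Let $A$ be a general real $6$-tuple, with companion platform $B$. Then $D_B$ is
a sextic different from $D_A$, and every quadric containing $D_A$ contains
$D_B$. Whenever two such quadrics cut $M_6$ in a curve, the residual of $D_A$
in this curve is $D_B$.
\end{theorem}
\begin{proof}
Both tuples lie on twisted cubics, so both M\"obius curves are sextics. They
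are different because $\cZ$ is finite.

The $14$ points of $\cZ$ have distinct second coordinates. Indeed, suppose that
$(s,t)$ and $(s',t)$ lie in $\cZ$, with $s\neq s'$. Then the pictures of $A$
along $s$ and $s'$ are M\"obius equivalent. So $A$ lies on a surface
$F(x,x)=0$, with $0\neq F\in E_{s,s'}$. These surfaces depend on $5$
parameters, so the $6$-tuples lying on one of them form a set of dimension at
most $17$, which does not contain a general $A$.

The pullback under $f_B$ of a quadric containing $D_A$ is thus a section of a
line bundle of degree $12$ on $C$ with $14$ distinct zeros. Hence it vanishes.
Finally, a curve cut on $M_6$ by two quadrics is a complete intersection of
degree $12$. If it contains two distinct sextics, it equals their union.
\end{proof}

\begin{remark}
Since the M\"obius curve determines a non-coplanar tuple up to similarity, the
candidate platform of~\cite{Liaison} is $\gamma B$ for some real
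$\gamma\neq0$, up to a direct isometry.
\end{remark}

\subsection{The scaling factor and the leg lengths}

The next result contains the second conjecture.

\begin{theorem}\label{thm:second}
Let $A$ be a general real $6$-tuple, with companion platform $B$. For every real
$\gamma\neq0$ and every $d$, the hexapod $(A,\gamma B,d)$ has exactly $14$
bonds. Moreover:
\begin{itemize}
\item[(a)] if $\gamma\neq1$, all bonds have multiplicity $1$, and the hexapod is
rigid;
\item[(b)] if $\gamma=1$, all bonds have multiplicity at least $2$, and they all
have multiplicity at least $3$ if and only if $(d_i^2)_i\in\cL$;
\item[(c)] if $\gamma=1$ and $(d_i^2)_i\in\cL$, the hexapod has mobility one and
conformal degree $28$, and its configuration curve is smooth at all $14$ bonds;
\item[(d)] if $\gamma=1$ and $(d_i^2)_i\notin\cL$, the hexapod is rigid or has
conformal degree at most $16$.
\end{itemize}
\end{theorem}
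\begin{proof}
Scaling $B$ changes neither $\cZ$ nor the validity of \eqref{eq:syz}. By
Proposition~\ref{prop:fourteen} and Lemmas~\ref{lem:common}
and~\ref{lem:chart}, the bonds correspond to the $14$ points of $\cZ$, and they
are points with $\eps=0$ in our chart. Every component of $K$ of positive
dimension meets the hyperplane $h=0$. Hence $\dim K\le1$, and every curve in
$K$ contains a bond.

Fix a bond. By \eqref{eq:chart}, the local equations of $K$ are
\[ e_i=\kappa\bigl(|a_i-g(\gamma b_i)|^2-d_i^2\bigr)
=e_i^0-2\eps\bigl(\zeta_s(a_i)+\gamma\,\zeta_t(b_i)\bigr)+O(\eps^2), \]
where $e_i^0$ is given by \eqref{eq:e0} with $\gamma b_i$ in place of $b_i$.
Since $\cZ$ is reduced, the $6\times5$ Jacobian matrix of the $e_i^0$ has rank
$5$ at the bond. Differentiating \eqref{eq:syz}, we see that its left kernel is
spanned by the vector with entries $\mu_i=\ip{\lambda_i}{u(s,t)}$, evaluated at
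the bond. Pick $j$ with $\mu_j\neq0$. The five equations $e_i=0$ with $i\neq j$
then define a smooth curve germ $\Gamma$, with local parameter $\eps$. The germ
of $K$ is cut out on $\Gamma$ by $\sum_i\mu_ie_i$.

\smallskip\noindent
\textbf{Case $\gamma\neq1$.}
As $(\mu_i)_i$ annihilates the Jacobian matrix, \eqref{eq:lambda} shows that
the derivative of $\sum_i\mu_ie_i$ along $\Gamma$ at the bond is
\[ -2\bigl(\zeta_s(u)+\gamma\,\zeta_t(u)\bigr)=(\gamma-1)(s-t)\neq0,
\qquad u=u(s,t). \]
So each bond is an isolated reduced point of $K$, and $K$ contains no curve.
This proves~(a).

\smallskip\noindent
\textbf{Case $\gamma=1$.}
Let now $u$ be the variable vector \eqref{eq:u}. Near the bond $|u|^2\neq0$,
because $s\neq t$. By \eqref{eq:legs} and Corollary~\ref{cor:axis},
\begin{equation}\label{eq:relation}
\sum_i\ip{\lambda_i}u\,e_i=\kappa\,\ip{\Phi(g)-\delta}u
=-\frac{\eps^2}{\rho}\,\ip\delta u .
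\end{equation}
This holds for $\eps\neq0$, and hence on a whole neighbourhood of the bond. The
coefficient of $e_j$ is a unit, so $K$ is cut out on $\Gamma$ by
$\eps^2\ip\delta u$. Thus the multiplicity is at least $2$, and it is at least
$3$ exactly when $\ip\delta{u(s,t)}=0$ at the bond.

If $\delta=0$, then $K$ coincides with $\Gamma$ near each bond, and
$h=\eps^2/\rho$ vanishes there to order $2$. So $K$ has a one-dimensional part,
of degree $2\cdot14=28$. This proves~(c).

If $\delta\neq0$, the equation $\ip\delta{u(s,t)}=0$ defines a curve of bidegree
$(1,1)$. The maximal minors of \eqref{eq:matrix} have bidegree $(4,4)$ and
finitely many common zeros, so a general linear combination of them meets this
curve in at most $8$ points. Hence at least six bonds have multiplicity exactly
$2$. Each of the others contributes at most $2$ to the conformal degree. This
proves (b) and~(d).
\end{proof}

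\section{Real self-motions over a general base}\label{sec:real}

Mobility is a statement about complex points, and a movable hexapod need not
move in real space. For companion platforms we can describe real motions
directly, assuming only admissibility.

\begin{theorem}\label{thm:real}
Let $A$ be given by a real admissible parametrized base, and let $B$ be its
companion platform.
\begin{itemize}
\item[(a)] For every real rotation $R\neq\mathrm{id}$, the vectors $r\in\R^3$
for which $g\colon y\mapsto Ry+r$ satisfies $(|a_i-gb_i|^2)_i\in\cL$ form a line
parallel to the axis of $R$. These isometries form a real analytic manifold
$\mathcal W$ of dimension $4$.
\item[(b)] For all $g$ in a dense open subset of $\mathcal W$, the hexapod with
leg lengths $d_i=|a_i-gb_i|$ has a real self-motion through $g$.
\item[(c)] If $A$ is general, the squared leg lengths obtained in {\rm(b)} cover
a non-empty open subset of $\cL$.
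\end{itemize}
\end{theorem}
\begin{proof}
By \eqref{eq:legs}, the vector $\Phi(g)$ is real for real $g$, and the condition
in (a) reads $\Phi(g)=0$. Expanding with the help of \eqref{eq:bary} gives
\[ \Phi(g)=\Phi(R)+2\,(R^{-1}-\mathrm{id})\,r . \]
The map $R^{-1}-\mathrm{id}$ has the axis of $R$ as its kernel, and the plane
orthogonal to the axis as its image. By Corollary~\ref{cor:axis} this plane
contains $\Phi(R)$. So the solutions $r$ form a line, depending analytically on
$R$, which proves~(a).

Consider the analytic map $\mathcal W\to\cL$ sending $g$ to
$(|a_i-gb_i|^2)_i$. On a dense open subset its rank is locally constant, and it
is at most $\dim\cL=3$. There its fibres are real manifolds of dimension at
least $1$. They consist of configurations with fixed leg lengths, which
proves~(b).

For general $A$ these fibres have dimension at most $1$, by
Theorem~\ref{thm:second}. So the rank is $3$ on that subset, the map is open
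there, and (c) follows.
\end{proof}

\begin{remark}
Definition~\ref{def:companion} uses only rational operations, and the roots
$\theta_k$ enter only in the proofs. A general base with rational coordinates
thus has a rational companion platform. For instance, the points
$(\tau,\tau^2,\tau^3)$ with $\tau=-2,-1,0,1,2,4$, together with the platform of
Example~\ref{ex:moment}, form a hexapod that moves in real space for suitable
leg lengths.
\end{remark}

\end{document}
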